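# Ideal Digital Fountains with Linear Work

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal digital fountain produces each coded packet with constant work and recovers $k$ source packets from $k$ coded packets with linear work. We show that such a code exists, with failure probability $k^{-C}$ for any fixed $C$, once packets have $\sqrt{k\log k}$ bits. For symbols of any length, including single bits, we construct a Raptor-type code that decodes in $O(k)$ time from $k+O(\sqrt k)$ outputs. This approaches the capacity of the binary erasure channel with order-optimal block length in linear time. We also construct a binary fountain that matches the failure probability of the dense random linear fountain to within $k^{-C}$ at every overhead, using $O(1)$ XORs per output and $O(k)$ XORs to decode.

## 1. Introduction

Byers, Luby, Mitzenmacher and Rege [2] introduced the digital fountain as an ideal: constant work per coded packet, no reception overhead, and linear-time decoding (see also [3]). Raptor codes approximate it. Lázaro, Paolini, Liva and Bauch [1] studied how closely Raptor codes with random precoders can imitate random linear codes. They observed that better error rates came with more inactivations, and hence a more expensive decoder. We show that, asymptotically and down to any inverse-polynomial error probability, a suitable precode removes this trade-off.

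### Model

The source consists of $k$ *symbols*, each a string of $\ell\ge1$ bits. A linear *precode* maps them to *intermediate symbols*. Each *output* is a linear form in the intermediate symbols, drawn independently from a fixed distribution. The receiver knows the forms, and losses are independent of them. If it holds $n$ outputs, the *overhead* is $n-k$. A code is *binary* if all coefficients lie in $\mathbb F_2$.

As in [4, 5], we count XORs of symbols. We also account for computing the *schedule*, the list of XORs to be performed, which depends only on the forms. Time refers to a RAM with logarithmic word size.

*Peeling* repeatedly solves an equation that has exactly one unknown. The equations it solves are its *pivots*. The set it recovers does not depend on the order of steps, and can only grow when equations are added.

### Best previous results

| Code | Overhead | Decoding cost |
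|---|---|---|
| Reed–Solomon, $\ell\gtrsim\log k$ [11] | $0$ | $O(k\log k)$ field operations |
| Dense random binary | $\log_2(1/\eta)$ | $O(k^2/\log k)$ XORs |
| LT [4] | $O(\sqrt k\log^2(k/\eta))$ | $O(k\log(k/\eta))$ XORs |
| Raptor [5] | $\varepsilon k$ | $O(k\log(1/\varepsilon))$ XORs |
| Bounded-complexity ensembles [7, 8] | $\varepsilon k$, for fixed $\varepsilon$ as $k\to\infty$ | $O(k)$ XORs |

Here $\eta$ is the failure probability. At overhead $m$, the dense random binary fountain fails under maximum-likelihood decoding with probability
$$P_k(m)=1-\prod_{i=m+1}^{m+k}(1-2^{-i})\le 2^{-m}.$$

Standardized Raptor codes [6] come close to random codes in their supported range of $k$, as shown by simulation. Windowed codes [10] do so with about $k^{3/2}$ decoding operations. To my knowledge, neither constant overhead nor $O(\sqrt k)$ overhead had been proved together with $O(k)$ XORs.

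On the binary erasure channel (BEC) at gap $\varepsilon$ to capacity, Fazeli, Hassani, Mondelli and Vardy [9] obtain length $n=O(\varepsilon^{-2-\gamma})$ and time $O(n\log n)$ for every fixed $\gamma>0$. The LT bounds lose logarithmic factors in both length and time.

### Results

**Theorem 1 (linear time).** There is an absolute constant $K$ such that, for all $k\ge1$ and $L\ge1$, some binary fountain code of dimension $k$ has the following properties.

1. Its precode has length $O(k)$ and is computed with $O(k)$ XORs. It is defined by linearly independent parity checks with $O(k)$ terms in total.
2. Every output is the XOR of at most two intermediate symbols.
3. From $n\ge k+K(\sqrt{kL}+L)$ outputs, peeling recovers all intermediate symbols with probability at least $1-e^{-L}$. Decoding the source takes $O(k)$ XORs and $O(n)$ further time.

All implied constants are absolute.

**Theorem 2 (the random-coding curve).** Fix $C\ge1$. For all large $k$ there is a binary fountain code that uses $O(k)$ XORs to precode, $O(1)$ XORs per output and $O(k)$ XORs to decode. For every $m\ge0$, its failure probability at overhead $m$ is within $k^{-C}$ of $P_k(m)$. Its schedule is computed with $O(k^{3/2}\sqrt{\log k})$ bit operations.

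**Theorem 3 (the ideal fountain).** Fix $C\ge1$. For all large $k$ and all $\ell\ge\lceil(C+2)\log_2k\rceil$, there is a fountain code that decodes from exactly $k$ outputs with probability at least $1-k^{-C}$. In bit operations, precoding costs $O(k\ell)$, each output costs $O(\ell)$, and decoding costs $O(k\ell+k^{3/2}\sqrt{\log k})$, schedule included.

Thus all costs in Theorem 3 are linear in the data size when $\ell\ge\sqrt{k\log k}$. The constants in Theorems 2 and 3 depend only on $C$.

For single-bit symbols the schedule dominates in Theorem 2, and a different code is faster. Let $\omega$ be the matrix multiplication exponent over $\mathbb F_2$. By [21], $\omega\le9/4$.

**Theorem 4 (single bits).** For $\ell=1$ there is a fountain code with a random precode whose failure probability at every overhead $m$ is within $e^{-\Omega(\log^2k)}$ of $P_k(m)$. Precoding takes time $k\operatorname{polylog}k$, and each output takes time $\operatorname{polylog}k$. Decoding takes total time $k^{\omega/2+o(1)}\le k^{9/8+o(1)}$.

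**Corollary 5 (fixed rate).**

1. On BEC$(p)$, gap $\varepsilon$ to capacity and error probability $\eta\le1/2$ are achievable with length $n=O(\varepsilon^{-2}\log(1/\eta))$ and encoding and decoding time $O(n)$. The constants are absolute.
2. For fixed $p,\eta\in(0,1)$, codes with $O(n)$ encoding and decoding XORs achieve dimension
$$n(1-p)-\sqrt{np(1-p)}\,Q^{-1}(\eta)-O(1),$$
where $Q$ is the Gaussian tail function.
3. For all $n\ge k$ and $\ell$, one can encode $k$ packets of $\ell$ bits into $n$ such packets so that *every* set of at least $k+2Kn/\sqrt\ell$ packets suffices for decoding. Encoding and decoding take time $O(n\ell)$, with an absolute constant.

For fixed $p$ and small $\varepsilon,\eta$, the length in part 1 is optimal up to a constant factor. The dimension in part 2 is optimal among all codes up to an additive constant [13, Theorem 53]. Part 3 comes within $\varepsilon n$ of the Singleton bound at a cost per bit independent of $\varepsilon$. The cost in the Alon–Luby codes [12] is $O(\varepsilon^{-4})$ per bit.

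### Method and credit

The main step is Proposition 10. We match a sparse precode exactly to outputs of degree two, in the spirit of the bit-regular ensembles of [7]. We then add a perturbation that is large enough to dominate the fluctuations of peeling throughout its run, yet costs only $O(\sqrt{kL})$ checks. The analysis uses random labels, following Janson–Luczak [15] and Sellke [16].

We also use Spielman's recursion [14], encoding by peeling [22], permanent inactivation [6], small-bias distributions [17] and nested dissection [20].

## 2. Four lemmas

The first two lemmas are standard. We include proofs to obtain the exact forms needed.

**Lemma 6.** Let $n,M$ be positive integers and $t>0$, with $2^{24}nt^8\le M^9$. There is a binary $20M\times n$ matrix with 20 ones per column such that, for every set $S$ of at most $t$ columns, at least $2|S|$ rows have exactly one 1 in $S$.

*Proof.* Divide the rows into 20 groups of size $M$. Give each column an independent uniform 1 in each group.

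If a set of $j$ columns violates the conclusion, its $20j$ ones occupy fewer than $2j+9j$ rows. When they are placed one at a time, at least $9j$ therefore land in an occupied row. This has probability at most $2^{20j}(j/M)^{9j}$. The union bound is
$$\sum_{1\le j\le t}\left(\frac{en}{j}\,2^{20}\frac{j^9}{M^9}\right)^j\le\sum_{j\ge1}(e/16)^j<1.\qquad\square$$

**Lemma 7.** There is a constant $\alpha>0$ such that, for every power of two $r$, there is a systematic binary code $E_r$ of dimension $r$ and length $4r$ with the following properties. Each of its $3r$ redundant symbols is defined as a sum of earlier symbols. These equations have $O(r)$ terms in total, and peeling them recovers any set of at most $\alpha r$ erasures.

*Proof.* For $r<64$, append zeros and take $\alpha<1/64$. For $r\ge64$, apply Lemma 6 with $M=\lfloor r/40\rfloor$ and $t=\alpha r$, where $\alpha$ is a small constant. After padding with zero rows, we get matrices $A$ and $B$ of sizes $(r/2)\times r$ and $r\times2r$. Set
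$$E_r(x)=(x,y,By),\qquad y=E_{r/2}(Ax).$$

Peel the equations defining $By$ until no step is possible. Let $S$ be the remaining erasures in $y$. Every row that meets $S$ exactly once must have its symbol of $By$ erased, so $2|S|\le\alpha r$. By induction, $y$ is recovered. This gives $Ax$, whose equations recover $x$. Finally $By$ is recovered from $y$. The number of terms is a geometric sum. $\square$

**Lemma 8.** Let $T_i$ be finitely many independent random variables in $[0,\infty]$, and let $M(t)=\#\{i:T_i<t\}$. Suppose $\mathbb EM(t)\le3ht$ on $[0,1]$, and $h^{-1/2}\le\delta\le1$. With probability $1-O(e^{-\delta^2h/60})$,
$$|M(t)-\mathbb EM(t)|\le\delta h\,t^{1/3}\qquad\text{for all }t\in[\delta^{3/2},1].\tag{1}$$

*Proof.* Fix $b\in[\delta^{3/2},1]$ and let $Z=\sup_{t\le b}|M(t)-\mathbb EM(t)|$. Symmetrization with independent signs $\xi_i$ gives
$$\mathbb Ee^{\theta Z}\le\mathbb E\exp\Big(2\theta\sup_{t\le b}\Big|\sum_i\xi_i\mathbf 1_{T_i<t}\Big|\Big).$$
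Given the $T_i$, the supremum is at most the maximum absolute value of a simple random walk with $M(b)$ steps. By Lévy's inequality, for $0\le\theta\le1/2$,
$$\mathbb Ee^{\theta Z}\le4\,\mathbb Ee^{2\theta^2M(b)}\le4\exp\big(3hb(e^{2\theta^2}-1)\big)\le4e^{9hb\theta^2}.$$
Take $x=\delta h(b/2)^{1/3}$ and $\theta=x/(18hb)\le1/2$. Then
$$\Pr(Z>x)\le4e^{-x^2/(36hb)}\le4\exp(-\delta^2hb^{-1/3}/60).$$
The event $Z\le x$ gives (1) on $[b/2,b]$. Sum over $b=1,\frac12,\frac14,\dots$ in the stated range, using $\delta^2h\ge1$. $\square$

We now define the check degree distribution. Fix $c=1/100$, and for $0<y\le1$ put
$$W(y)=\big(ye^{c(1-y)}\big)^{1/3},\qquad U(y)=\frac{y}{W(y)},$$
with $W(0)=U(0)=0$. Since
$$\frac{d\ln U}{d\ln y}=\frac{2+cy}{3}\ge\frac23,\tag{2}$$
$U$ is an increasing bijection of $[0,1]$. Let $Y$ be its inverse, and define $\rho$ by
$$1-\rho(1-u)=W(Y(u))=Y(u)/u.\tag{3}$$

**Lemma 9.** We have $\rho(z)=\sum_{n\ge1}\rho_nz^n$, where $\rho_n\ge c'n^{-3/2}$ for an absolute $c'>0$. Moreover, $\sum_n\rho_n=1$ and $3\int_0^1\rho=1-c/2$.

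*Proof.* Put $s=\sqrt{1-z}$, $y=Y(1-z)$ and $\kappa=(c/2)e^{c/2}$. The equation $U(y)=s^2$ reads $(cy/2)e^{cy/2}=\kappa s^3$. The power series of Lambert's function gives
$$1-\rho(z)=\frac y{s^2}=e^{c/2}\sum_{j\ge1}\frac{(-j\kappa)^{j-1}}{j!}\,s^{3j-2}.\tag{4}$$

Write $a=1-s=\sum_{n\ge1}a_nz^n$, so that $a_n>0$ and $a_n=\Theta(n^{-3/2})$. Since $a^2=2a-z$, induction shows that $a^i\le2^{i-1}a$ coefficientwise. Expanding $s^m=(1-a)^m$ then gives
$$|[z^n]s^m|\le\tfrac12\,3^ma_n\qquad(n\ge1).$$

The term $j=1$ contributes $-a_n$ to the coefficient of $z^n$ in the sum in (4). Since $j^{j-1}/j!\le e^{j-1}/j$ and $27e\kappa<0.4$, the other terms contribute at most
$$\tfrac34a_n\sum_{i\ge1}(27e\kappa)^i\le\tfrac12a_n$$
in absolute value. These bounds also justify rearranging the series. Hence $\rho_n\ge a_n/2$.

Equation (3) gives $\rho(0)=0$ and $\rho(1)=1$. Finally, integration by parts gives
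$$\int_0^1\rho=1-\int W\,dU=\int U\,dW=\int_0^1\frac y3\Big(\frac1y-c\Big)dy=\frac{1-c/2}{3}.\qquad\square$$

## 3. The peeling analysis

A *random pair* on $x=(x_1,\dots,x_h)$ is a sum $x_i+x_j$, with $(i,j)$ uniform in $\{1,\dots,h\}^2$.

**Proposition 10.** There are absolute constants $\delta_0,K_2>0$ such that the following holds whenever $h^{-1/2}\le\delta\le\delta_0$. There is a binary matrix $H$ with $h$ columns, at most $(1-c/2+K_2\delta)h$ rows and at most $23h$ ones. Given $Hx$ and
$$n_0=\lceil(c/2+\delta)h\rceil$$
independent random pairs, peeling recovers $x$ with probability at least $1-K_2e^{-\delta^2h/60}$.

*Proof.* Let $\sigma=K_1\delta$. We choose $K_1$ to be a large absolute constant and then take $\delta_0$ sufficiently small. It suffices to construct a random $H$, since averaging then gives a fixed one.

**Step 1: the matrix.** Write
$$f(z)=\rho(z)+\sigma(1-z)^{-2/3}=\sum_{d\ge1}f_dz^{d-1}.$$
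Then $0\le f_d\le2$. Put $D=\lceil\delta^{-4/5}\rceil$. For $d\le D$, create $m_d$ checks, each with $d$ sockets, where
$$m_1+\dots+m_d=\Big\lfloor3h\sum_{j\le d}f_j/j\Big\rfloor.\tag{5}$$
The number of checks is at most $3h\int_0^1f=(1-c/2+9\sigma)h$.

The coefficient of $z^n$ in $(1-z)^{-2/3}$ is $O((n+1)^{-1/3})$. By Lemma 9,
$$\sum_{d\le D}f_d\le1-\Omega(D^{-1/2})+O(\sigma D^{2/3})=1-\Omega(\delta^{2/5})+O(K_1\delta^{7/15}).$$
Summation by parts in (5) shows that the checks have at most $3h\sum_{d\le D}f_d+D$ sockets. This is at most $3h$, because $h\ge\delta^{-2}$ and $\delta$ is small. Add idle sockets, belonging to no check, until the check side has exactly $3h$ sockets.

Give each variable three sockets and match the two sides uniformly at random. Each check gives a row of $H$, namely the sum of the variables matched to it.

Finally, append the matrix of Lemma 6 with $n=h$, $M=\lceil8\delta h\rceil$ and $t=\delta^{9/8}h$. Its $O(\delta h)$ rows peel any set of at most $\delta^{9/8}h$ unknowns. It remains to show that the checks and the pairs leave no more unknowns than this.

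**Step 2: exploration.** A Poisson variable of mean $ch/2$ exceeds $n_0$ with probability at most $e^{-\delta^2h}$. By monotonicity, we may therefore use a Poisson$(ch/2)$ number of pairs. They form a graph $G$ on the variables, whose edges are present independently with probability $1-e^{-c/h}$.

We generate $G$ and the matching as peeling proceeds. Give every socket and every variable an independent uniform label in $(0,1)$. Start with thresholds $u=w=v=1$ and with all variables unknown. Perform the following moves, by any fixed priority rule, until none applies.

- **(a)** If a check has exactly one unmatched socket, lower $w$ to the largest label of an unmatched variable-side socket. Match the two sockets. The variable becomes known, if it was not already.
- **(b)** If a known variable has an unmatched socket, lower $u$ to the largest label of an unmatched check-side socket. Match the two sockets.
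- **(c)** If a known variable has not been scanned, scan it: multiply $v$ by $e^{-c/h}$. The unknown variables whose own labels are now at least $v$ are its unknown neighbours in $G$. They become known.

Given the history, the labels of unmatched check-side sockets, unmatched variable-side sockets and unknown variables are independent and uniform below $u$, $w$ and $v$, respectively. So each matching partner is uniform, and each edge examined in (c) has the correct probability. No edge is examined twice. The exploration therefore has the correct law.

Every matched socket is attached to a known variable. Hence every variable declared known is recoverable by peeling.

From now on, $u,w,v$ denote the final thresholds, and $yh$ is the final number of unknown variables. All known variables have been scanned and fully matched, while unknown variables have no matched sockets. Thus $3yh$ sockets are unmatched on each side, and
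$$v=e^{-c(1-y)}.\tag{6}$$

**Step 3: three counting relations.** First, a variable is unknown exactly while its four labels lie in the box $(0,w)^3\times(0,v)$. Lower the thresholds continuously, and use minus the logarithm of the box's volume as time. Whichever side is shrinking, each unknown variable leaves at rate one. The number of unknown variables is therefore a pure death process with rate one per individual. Continue it after termination by lowering $v$ to zero. We obtain
$$yh=M_1(w^3v),\tag{7}$$
where the process $M_1$ has the law of the counting function of $h$ independent uniform points in $(0,1)$.

Second, suppose $j$ sockets are unmatched on each side. Either of the moves (a) and (b) multiplies the product of the two socket thresholds by a maximum of $j$ independent uniform variables, independently of the history. Extend this sequence after termination with independent factors of the same kind. The successive products then have the law of the decreasing order statistics of $3h$ uniform points. If $M_2$ is the counting function of those points, then
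$$3yh=M_2(uw).\tag{8}$$

Third, let $M_3(t)$ count check-side sockets with label below $t$. Let $M_4(t)$ and $M_5(t)$ count checks with at least one and at least two such sockets. Every unmatched check-side socket has label below $u$. If a check has exactly one label below $u$, that socket is matched, since otherwise move (a) would apply. Therefore
$$3yh\le M_3(u)-\big(M_4(u)-M_5(u)\big).\tag{9}$$

Lemma 8 applies to each of $M_1,\dots,M_5$. By a union bound, all five satisfy (1) with probability $1-O(e^{-\delta^2h/60})$. Assume that they do, and suppose for a contradiction that $y>\delta^{9/8}$.

**Step 4: the contradiction.** The implied constants in this step do not depend on $K_1$.

Let $t$ be either $w^3v$ or $uw$. If $t<\delta^{3/2}$, then monotonicity, (1) and (7) or (8) give $y\le2\delta^{3/2}$, which is false. Hence $|t-y|\le\delta t^{1/3}$. This forces $t\le2y$, since otherwise $t\le(2\delta)^{3/2}<y$. Consequently
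$$w^3v=y(1+O(\gamma)),\qquad uw=y(1+O(\gamma)),\qquad\text{where }\gamma=\delta y^{-2/3}\le\delta^{1/4}.$$
By (6), $w=W(y)(1+O(\gamma))$, and so $u=U(y)(1+O(\gamma))$. In particular, $u\ge y^{2/3}/2\ge\delta^{3/4}/2$. By (2), $Y(u)=y(1+O(\gamma))$. Since $y\le2u$, we conclude that
$$y\ge Y(u)-O(\delta u^{1/3}).\tag{10}$$

For a deterministic $t$, put $g_d=dt(1-t)^{d-1}$. This sequence is unimodal and lies in $[0,1]$. Summation by parts in (5) gives
$$\mathbb E[M_4(t)-M_5(t)]=\sum_{d\le D}m_dg_d\ge3ht\sum_{d\le D}f_d(1-t)^{d-1}-3.$$
Since $f_d\le2$, the right side is at least $3htf(1-t)-6he^{-tD}-3$.

At $t=u$ we have $uD\ge\delta^{-1/20}/2$ and $1/h\le\delta^2$. Both error terms are therefore $O(\delta hu^{1/3})$. Combining (9), (1) and (3) yields
$$y\le u-uf(1-u)+O(\delta u^{1/3})=Y(u)-K_1\delta u^{1/3}+O(\delta u^{1/3}).$$
For large $K_1$, this contradicts (10). $\square$

## 4. Proof of Theorem 1

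We use the following consequence of Lemma 7. Suppose each of $n$ outputs is, with probability $\pi$, a uniformly chosen coordinate of $E_r(z)$. A union bound over sets of more than $\alpha r$ missed coordinates shows that peeling fails to recover $E_r(z)$ with probability at most
$$2^{4r}e^{-n\pi\alpha/4}.\tag{11}$$

Let $\delta=K_3\sqrt{L/k}$, where $K_3$ is a large absolute constant. Let $\delta_1\le\delta_0$ be a small absolute constant.

If $\delta>\delta_1$, pad the source with zeros to a power of two $r<2k$, and output uniform coordinates of its encoding under $E_r$. By (11), $O(k+L)$ outputs suffice. Since $k=O(\sqrt{kL})$ in this case, the theorem follows.

Now let $\delta\le\delta_1$. Put $h=\lceil k/(c/2-K_2\delta)\rceil$ and take $H$ from Proposition 10. Then $k\le h=O(k)$, the matrix $H$ has at most $h-k$ rows, and $k\le n_0\le k+O(\delta k)$.

**The precode.** By Proposition 10, there is a list of $n_0$ pairs for which peeling succeeds. Fix such a list. Its $h$ pivots form a triangular system. At least $k$ pivots are pairs, and we designate exactly $k$ of them.

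To encode, set the designated pairs equal to the source symbols and set all other pivots equal to zero. Solve the triangular system for $x$, using $O(k)$ XORs.

The number of rows of $H$ that are not pivots is at most
$$(h-k)+n_0-h=O(\delta k).$$
Let $z$ list their values on $x$, padded with zeros to a length $r$ that is a power of two with $\delta k\le r=O(\delta k)$. The intermediate symbols are $x$ and $E_r(z)$.

The parity checks are the $h-k$ zero pivots, the $r$ equations defining $z$, and the $3r$ equations of $E_r$. They are independent by triangularity, and they have $O(k)$ terms.

**The outputs.** Put $K_4=16/\alpha$ and $\pi=K_4r/k$, which is less than 1 for small $\delta_1$. With probability $\pi$, output a uniform coordinate of $E_r(z)$. Otherwise output a random pair on $x$.

**Decoding.** Consider $n_1=n_0+\lceil4K_4r\rceil=k+O(\sqrt{kL})$ outputs. For small $\delta_1$ we have $k\le n_1\le2k$.

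By (11), peeling recovers $E_r(z)$ except with probability $e^{-r}$. All of $Hx$ is then known. By Chernoff's bound, at least $n_0$ outputs are pairs except with probability $e^{-r}$. Given the output types, these pairs are independent and uniform, so Proposition 10 applies.

Since $r\ge\delta k\ge K_3L$, the total failure probability is at most
$$2e^{-K_3L}+K_2e^{-K_3^2L/60}\le e^{-L}.$$
Each source symbol is the sum of two coordinates of $x$. Peeling with a queue takes time linear in the number of terms, and only the pivots require symbol XORs. $\square$

## 5. Proof of Theorem 2

Put $L=(C+1)\ln k$ and $r=\lceil K(\sqrt{kL}+L)\rceil=O(\sqrt{k\log k})$. Split the source into a main part of $k-r$ symbols and a part $p$ of $r$ symbols. Encode the main part with the code of Theorem 1, which we call the *base code*. Peeling it from $k$ or more outputs fails with probability at most $k^{-C-1}$.

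**A small-bias table.** A random vector $b\in\mathbb F_2^r$ has *bias* at most $\beta$ if $|\mathbb E(-1)^{b\cdot a}|\le\beta$ for every $a\ne0$.

Let $g=\lceil k^{1/10}\rceil$, and let $T$ be a random binary $gr\times r$ Toeplitz matrix. For each $a\ne0$, the vector $Ta$ is uniform. Hoeffding's inequality and the union bound $2^r\cdot2e^{-2r}<1$ give a fixed $T$ whose uniformly chosen row has bias at most $2/\sqrt g$.

Bias multiplies under independent sums. Hence a sum $b$ of $O(C)$ independent rows of $T$ has bias at most $\beta=k^{-C-3}$.

Add the symbols $Tp$ to the precode. Karatsuba multiplication computes them with $O(gr^{1.59})=o(k)$ XORs. An output of the new code is a base output plus $b\cdot p$, with a fresh independent $b$. It costs $O(1)$ XORs.

**The decoder.** We may assume $m\le r$. For larger $m$, discard the excess outputs and use $P_k(m)\le P_k(r)\le2^{-r}$.

Condition on base forms for which peeling succeeds. Treat the received vector $\mathbf y$ as if it came from the base code. Solve the pivots, and evaluate the discrepancies in all remaining equations, including the parity checks.

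The parity checks are independent, so there are exactly $(k+m)-(k-r)=r+m$ remaining equations. We have thus computed a linear map $\mathbf y\mapsto\Lambda\mathbf y$ with $r+m$ rows, using $O(k)$ XORs. Its kernel is the space of valid base output vectors, of dimension $k-r$. So $\Lambda$ has full row rank.

Let $B$ have the received vectors $b_i$ as its rows. Then
$$\Lambda\mathbf y=Sp,\qquad S=\Lambda B.$$
If $S$ has rank $r$, choose $r$ independent rows and solve for $p$. Then subtract $Bp$ from $\mathbf y$ and decode the base code.

Any binary $r\times r$ matrix can be applied with $O(r^2/\log r)=O(k)$ XORs [18]: divide the inputs into groups of $\lfloor\frac12\log_2r\rfloor$ and precompute all subset sums in each group. So decoding uses $O(k)$ XORs in total.

To obtain $S$, run the program for $\Lambda$ on the $r$-bit strings $b_i$. This takes $O(kr)$ bit operations. Choosing independent rows and inverting takes $O(r^{2.81})$ operations, by Strassen multiplication and the reduction of Gaussian elimination to matrix multiplication [19]. This proves the schedule bound.

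**The rank of $S$.** Let $N_d$ be the number of $d$-dimensional subspaces of $\ker S$, and put $D=\lceil\log_2k\rceil$.

Fix a subspace with basis $a_1,\dots,a_d$, where $d\le D$. By Fourier inversion, the vector $(b_i\cdot a_1,\dots,b_i\cdot a_d)$ takes each value with probability $2^{-d}(1\pm2^d\beta)$.

Choose $r+m$ independent columns of $\Lambda$, and condition on the $b_i$ outside these positions. The subspace lies in $\ker S$ exactly when the remaining $r+m$ such vectors take prescribed values. Therefore
$$\mathbb EN_d=\mu_d\big(1+O(k^{-C-1})\big),\qquad\mu_d={r\brack d}_2\,2^{-d(r+m)}\le4\cdot2^{-d^2}.\tag{12}$$
Here the bracket is a Gaussian binomial coefficient, and $\mu_d$ is exactly the corresponding expectation for a uniform $(r+m)\times r$ matrix.

For $\nu\ge1$, the Gaussian Pascal identity telescopes to
$$\sum_{d<D}(-1)^d2^{\binom d2}{\nu\brack d}_2=(-1)^{D-1}2^{\binom D2}{\nu-1\brack D-1}_2.$$
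For $\nu=0$, the left side is 1. Taking $\nu=\dim\ker S$ gives
$$\Big|\mathbf 1_{\ker S=0}-\sum_{d<D}(-1)^d2^{\binom d2}N_d\Big|\le2^{\binom D2}N_D.$$

Apply this inequality to $S$ and to a uniform matrix, and use (12). Since $\sum_d2^{\binom d2}\mu_d=O(1)$,
$$\Pr(\ker S\ne0)=P_r(m)+O(k^{-C-1})+O(2^{-D^2/2}).$$
Finally, $|P_r(m)-P_k(m)|\le2^{-r}$. Adding the probability that base peeling fails completes the proof. $\square$

## 6. Proof of Theorem 3

Let $s=\lceil(C+2)\log_2k\rceil$ and $q=2^s$. Assume first that $s$ divides $\ell$, and regard symbols as vectors over $\mathbb F_q$. Set aside a vector $p$ of $s$ source symbols. Encode the other $k-s$ by Theorem 2, with $C+2$ in place of $C$.

Identify $\mathbb F_q^s$ with $\mathbb F_2^{s^2}$. By Hoeffding's inequality and a union bound, there is a list of $\lceil\sqrt k\rceil$ vectors in $\mathbb F_q^s$ whose uniform element has bias at most $2sk^{-1/4}$. A sum $b$ of $O(C)$ independent elements has bias at most $1/q$. By Fourier inversion,
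$$\Pr(b\in A)\le2/q\qquad\text{for every affine hyperplane }A\subset\mathbb F_q^s.\tag{13}$$

Precompute $a\cdot p$ for every vector $a$ in the list. To each output of the binary code, add $b\cdot p$ for a fresh $b$. This takes $O(1)$ additional XORs.

With exactly $k$ outputs, the binary decoder has overhead $s$. It fails with probability $O(k^{-C-2})$. When it succeeds, it uses only $r$ of its $r+s$ residual equations. Substituting its solution into the other $s$ gives a binary $s\times k$ matrix $\Lambda'$, applied with $O(k)$ XORs. Its kernel is the space of valid output vectors of the binary code, so it has rank $s$.

As before, $\Lambda'\mathbf y=(\Lambda'B)p$. Choose $s$ independent columns of $\Lambda'$, and condition on the rows of $B$ in all other positions. After an invertible row transformation, the rows of $\Lambda'B$ are independent translates of copies of $b$. By (13), each lies in the span of its predecessors with probability at most $2/q$.

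Thus the total failure probability is $O(k^{-C-2})+2s/q=o(k^{-C})$. On success, solve for $p$, subtract its contribution, and decode the binary code.

There are $O(s\sqrt k)$ multiplications of a symbol by a field element. Each takes $O(s\ell)$ bit operations, so together they cost $o(k\ell)$. Computing and inverting $\Lambda'B$ costs $k\operatorname{polylog}k$. The remaining costs are those of Theorem 2.

For general $\ell\ge s$, cut each symbol into a part of length divisible by $s$ and a part of length $s'\in[s,2s)$. Encode the parts separately, using $\mathbb F_{2^{s'}}$ for the second, and apply a union bound. $\square$

## 7. Proof of Theorem 4

We may assume $m\le\log^2k$, by discarding excess outputs.

**The code.** Take a complete binary tree of height $J$, with $k/2^J\in[\log^3k,2\log^3k)$. For $0\le j\le J$ put
$$k_j=2^{j-J}k,\qquad t_j=\lceil\sqrt{k_j}\log k\rceil.$$
Set $g_j=\lfloor k_j\rfloor-t_j$ for $j<J$, and $g_J=k$.

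A leaf owns $g_0$ source symbols. A node of height $j\ge1$ owns $g_j-2g_{j-1}$ source symbols. This number is positive and $O(t_j)$, because $2t_{j-1}=(\sqrt2+o(1))t_j$. In total the nodes own $k$ symbols.

Define vectors $z_v$ from the root downwards. At the root, $z_v$ consists of its own symbols. At another node $v$ of height $j$, it consists of its own symbols followed by $3t_j$ *inherited* symbols $R_vz_{\mathrm{parent}(v)}$. The matrices $R_v$ are independent and uniform.

An output chooses a uniform leaf $v$ and a uniform linear form in $z_v$. Each level of the precode costs $O(k\log^2k)$, and each output costs $O(\log^3k)$.

**Decoding.** Let $n_v$ be the number of received outputs in the subtree of $v$. By Chernoff's bound, with probability $1-e^{-\Omega(\log^2k)}$ every non-root node of height $j$ satisfies
$$a_v:=n_v-g_j\in[t_j/2,\,3t_j/2].$$
Condition on such counts and work upwards. We claim that, given success below it, each node $v$ receives a uniform system of equations in $z_v$, with $n_v-g_j$ more equations than it owns symbols. This is clear at the leaves.

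At a non-root node, except with probability $2\cdot2^{-t_j/2}$, the columns of its own symbols are independent and so are all the rows. Eliminating its own symbols then leaves $a_v$ independent equations in its inherited symbols.

Multiplying their coefficient matrix by the fresh matrix $R_v$ gives $a_v$ uniform equations in the parent's vector. These are independent of everything used below $v$ and of the sibling's equations. This proves the claim.

The root receives a uniform system with $m$ more equations than unknowns. It has $\Theta(\sqrt k\log k)$ unknowns, so it fails with probability $P_k(m)+O(2^{-\sqrt k})$. If it succeeds, back-substitution recovers the source.

Using fast elimination [19], the total time is
$$k\operatorname{polylog}k+k^{o(1)}\sum_{j=1}^J\frac{k}{k_j}\,t_j^{\omega}=k^{\omega/2+o(1)}.\qquad\square$$

## 8. Proof of Corollary 5

For parts 1 and 2, draw $n$ outputs and fix them by averaging. The number $N$ received is binomial with parameters $n$ and $1-p$.

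For part 1, use Theorem 1 with $L=\ln(2/\eta)$ and $k=\lceil(1-p-\varepsilon)n\rceil$. Except with probability $e^{-2L}$, we have $N\ge(1-p)n-\sqrt{nL}$. This exceeds $k+K(\sqrt{kL}+L)$ once $n$ is a large enough constant multiple of $L/\varepsilon^2$.

For part 2, Theorem 2 with $C=1$ gives error probability at most
$$\mathbb E\min(1,2^{k-N})+1/k=\Pr(N\le k)+O(n^{-1/2}).$$
The Berry–Esseen theorem gives the stated dimension.

For part 3, apply Theorem 1 to $k\ell$ single-bit symbols with $L=n$. Group $n\ell$ outputs into $n$ packets. Any fixed set of at least $k+2Kn/\sqrt\ell$ packets contains at least $k\ell+K(\sqrt{k\ell n}+n)$ outputs, so it fails with probability at most $e^{-n}$. There are at most $2^n$ such sets. Hence some choice of outputs works for all of them. $\square$

## 9. Limitations

The constants are large, and the precodes are obtained by the probabilistic method. The results concern asymptotic complexity and do not give a practical replacement for standardized Raptor codes. Theorems 2 and 3 have an error floor $k^{-C}$, and their schedules take superlinear time. Whether constant overhead is possible in linear *total* time with single-bit symbols remains open.
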